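\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\oT}{{\overline{\mathcal T}}}
\newcommand{\oA}{{\overline A}}
\newcommand{\oB}{{\overline B}}
\newcommand{\oC}{{\overline C}}
\newcommand{\oD}{{\overline D}}
\newcommand{\pgh}{\phi_{G/H}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\est}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\division}[1]{\smallskip\noindent #1.\,}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\title[Critical pairs for Pollard's inequality]
  {Critical pairs for Pollard's inequality\\ in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
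\keywords{Critical pairs, popular sums, Kemperman's theorem, Pollard's theorem}
\subjclass[2020]{Primary: 11P70; secondary: 11B13, 11B30}

\begin{document}

\begin{abstract}
Kemperman, and in a dual form Lev, described the pairs of finite subsets of an
abelian group with $|A+B|\le|A|+|B|-1$. We extend Lev's description to the
inequality $\sum_x\min\{t,\nu_x(A,B)\}\le t(|A|+|B|-t)$, where $\nu_x(A,B)$
counts the representations of $x$ in $A+B$, for every $t$ and every abelian
group. This also extends the classification of the cases of equality in
Pollard's theorem from groups of prime order to all abelian groups.
\end{abstract}

\maketitle

\section{Overview of the paper}

Let $A$ and $B$ be finite subsets of an abelian group $G$, and let
$\nu_x(A,B)$ be the number of pairs $(a,b)\in A\times B$ with $a+b=x$. For an
integer $t\ge0$ put
 $$ A+_tB:=\{x\in G\colon \nu_x(A,B)\ge t\},\qquad
    N_t(A,B):=\sum_{x\in G}\min\{t,\nu_x(A,B)\}. $$
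Our subject is the inequality
\begin{equation}\label{e:main}
  N_t(A,B)\le t(|A|+|B|-t).
\end{equation}
For $t=1$ it reads $|A+B|\le|A|+|B|-1$, and its solutions were found by
Kemperman \cite{K}. Lev \cite[Theorem~2]{L} recast the answer so that the
image of the pair in a quotient group is given explicitly, while the recursion
takes place inside a subgroup. For general $t$, the right-hand side of
\eqref{e:main} is the bound in Pollard's theorem, and the solutions in groups
of prime order were found by Nazarewicz, O'Brien, O'Neill, and Staples
\cite{NOOS}.

Our main result, Theorem~\ref{t:main}, is a common extension of these
classifications. It has the same shape as Lev's theorem, gives a necessary and
sufficient condition, and holds for all $t$ and all $G$. Like the case $t=1$,
it concerns pairs subject to a non-degeneracy condition.
Theorem~\ref{t:all} shows how all other solutions of \eqref{e:main} arise from
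these pairs.

Sections~\ref{s:prelim} and~\ref{s:intro} review the earlier work. The new
results are stated in Section~\ref{s:summary} and proved in
Section~\ref{s:proofs}, apart from a reduction to finite groups, which is
left to the Appendix. The only outside results used in the proofs are
Theorems~\ref{t:kneser} and~\ref{t:lev} below.

\section{Preliminaries: theorems of Kneser and Pollard}\label{s:prelim}

We write $\pgh$ for the canonical homomorphism onto $G/H$, and
$\pi(X):=\{g\in G\colon X+g=X\}$ for the \emph{period} of a set $X\seq G$. The
set is \emph{aperiodic} if $\pi(X)=\{0\}$. A coset is \emph{partial} for $X$
if it meets both $X$ and the complement $X^c:=G\stm X$. Arithmetic
progressions are non-empty and have distinct terms; singletons and cosets of
finite cyclic subgroups are allowed.

\begin{theirtheorem}[Kneser \cite{Kn}; see also \cite{K}]\label{t:kneser}
If $A,B\seq G$ are finite and non-empty, $|A+B|\le|A|+|B|-1$, and
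$H=\pi(A+B)$, then $|A+B|=|A+H|+|B+H|-|H|$.
\end{theirtheorem}

Kneser's theorem carries the Cauchy--Davenport theorem over to other groups.
Pollard's theorem keeps the group and takes multiplicities into account.

\begin{theirtheorem}[Pollard \cite{P}]
If $G$ has prime order and $1\le t\le\min\{|A|,|B|\}$, then
$N_t(A,B)\ge t\min\{|G|,|A|+|B|-t\}$.
\end{theirtheorem}

For an arbitrary abelian group and $|A|,|B|\ge t$, Hamidoune and Serra
\cite{HS} proved that $N_t(A,B)\ge t(|A|+|B|-t)-h^2/4$, where $h$ is the
largest size of a coset contained in $A+B$. Grynkiewicz \cite{G2} showed that
if $N_t(A,B)\le t(|A|+|B|)-2t^2$, then deleting at most $t-1$ elements from
$A$ and $B$ leaves a pair whose sumset is $A+_tB$. Grynkiewicz and Wang
\cite{GW} recently obtained this conclusion for $t\ge2$ under the weaker
hypothesis
 $$ N_t(A,B)<t(|A|+|B|)-\tfrac43t^2+\tfrac23t. $$
These are results of Kneser's type: they concern pairs for which
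\eqref{e:main} is strict, and do not describe the cases of equality.

\section{Introduction: the theorems of Kemperman and Lev}\label{s:intro}

Kemperman calls a pair of finite non-empty sets \emph{elementary} in the
following four cases:
\begin{itemize}
\item[(K1)] one of the sets is a singleton;
\item[(K2)] the sets are arithmetic progressions with a common difference of
  order at least $|A|+|B|-1$;
\item[(K3)] $|A|,|B|\ge2$, exactly one element $g$ has $\nu_g(A,B)=1$, and
  $A\cup(g-B)$ is a coset;
\item[(K4)] no element has exactly one representation, and for some $g$ the
  sets $A$ and $g-B$ are aperiodic and partition a coset.
\end{itemize}
The theorem that we are going to extend is the following.

\begin{theirtheorem}[{Lev \cite[Theorem~2]{L}}]\label{t:lev}
For finite non-empty $A,B\seq G$ the following are equivalent.
\begin{itemize}
\item[(a)] We have $|A+B|\le|A|+|B|-1$, and either $A+B$ is aperiodic or
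  $\nu_x(A,B)=1$ for some $x$.
\item[(b)] The pair is elementary; or there is a finite, non-zero, proper
  subgroup $H$ such that, after translating $A$ and $B$, the sets $A\cap H$
  and $B\cap H$ are non-empty and satisfy {\rm(a)}, the sets $A\stm H$ and
  $B\stm H$ are unions of $H$-cosets, and $(\pgh(A),\pgh(B))$ is an elementary
  pair which represents zero exactly once.
\end{itemize}
\end{theirtheorem}

Another proof was given by Boothby, DeVos, and Montejano \cite{BDM}, and the
pairs with $|A+B|=|A|+|B|$ were classified by Grynkiewicz \cite{G1}. Since
pairs of type (K3) have periodic sumsets, Theorem~\ref{t:lev} has the
following consequence.

\begin{corollary}\label{c:kemp}
Let $G$ be finite, and let $A,B\seq G$ be non-empty sets such that $A+B$ is
aperiodic and $|A+B|\le|A|+|B|-1$. Suppose that there is no non-zero proper
subgroup with respect to which each of $A,B$ has at most one partial coset.
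Then $(A,B)$ is of type {\rm(K1)}, or of type {\rm(K2)} with a difference
generating $G$, or else $A^c$ is a translate of $-B$.
\end{corollary}

\section{Summary of results}\label{s:summary}

Let $G$ be non-trivial. For the sake of the recursion we allow empty sets, as
well as the value $t=0$. We say that $(A,B)$ \emph{attains} $t$ if
$\nu_x(A,B)=t$ for some $x\in G$. The side condition in Theorem~\ref{t:lev}(a)
is the case $t=1$ of
\begin{equation}\label{e:cond}
  A+_tB\ \text{is aperiodic, or}\ (A,B)\ \text{attains}\ t.
\end{equation}

We call $(A,B)$ \emph{$t$-elementary} if one of the following holds:
\begin{itemize}
\item[(I)] $t=\nu_g(A,B)$ for some $g$ such that one of $A$ and $g-B$ contains
  the other;
\item[(II)] $(A,B)$ attains $t$, and for some finite subgroup $H$, possibly
  zero, $\pgh(A)$ and $\pgh(B)$ are arithmetic progressions with a common
  difference; one of $A,B$ has no partial $H$-coset, and the other has at most
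  one, which is an end term of its progression;
\item[(III)] $t=\nu_g(A,B)$ for some $g$ such that $A$ and $g-B$ are disjoint
  or cover $G$;
\item[(IV)] $A$ is aperiodic, and for some $g$ either $g-B=A^c$ and $t=1$, or
  $g-B=A$ and $t=|A|-1$.
\end{itemize}

A pair $(\oA,\oB)$ of finite subsets of an abelian group, both containing
zero, is a \emph{frame} if one of the following holds:
\begin{itemize}
\item[(F1)] one of the sets is $\{0\}$ or the whole group;
\item[(F2)] $\oA=\{0,d,\dots,ad\}$ and $\oB=\pm\{0,d,\dots,bd\}$ for an
  element $d$ and integers $a,b\ge0$ smaller than its order;
\item[(F3)] $\oA=-\oB$, or else $\oA$ and $-\oB$ cover the group and meet only
  in zero.
\end{itemize}

\begin{theorem}\label{t:main}
Let $A$ and $B$ be finite subsets of a non-trivial abelian group $G$, and let
$t\ge0$ be an integer. Then \eqref{e:main} and \eqref{e:cond} both hold if and
only if either $(A,B)$ is $t$-elementary, or there is a finite, non-zero,
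proper subgroup $H<G$ such that, after translating $A$ and $B$,
\begin{itemize}
\item[(i)] $A\stm H$ and $B\stm H$ are (possibly empty) unions of $H$-cosets;
\item[(ii)] $\oA:=\pgh(A)\cup\{0\}$ and $\oB:=\pgh(B)\cup\{0\}$ form a frame;
\item[(iii)] with $m:=\nu_0(\oA,\oB)-1$ we have $t_0:=t-m|H|\ge0$, and the
  sets $A_0:=A\cap H$ and $B_0:=B\cap H$ satisfy \eqref{e:main} and
  \eqref{e:cond} in the group $H$, with $t_0$ in place of $t$.
\end{itemize}
For all these pairs \eqref{e:main} is an equality.
\end{theorem}

For $t=1$, condition (iii) forces $m=0$. We then get Theorem~\ref{t:lev},
except that our lists admit some pairs which can be decomposed further. For
larger $t$ there are new constructions. One is the frame $\oA=-\oB$, in which
$\oA$ is an arbitrary set containing zero. Another is type (II) with $H$
non-zero and $t>|H|$. The last sentence of the theorem shows that
$N_t(A,B)\ge t(|A|+|B|-t)$ whenever $(A,B)$ attains $t$; for $t=1$ this is the
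Kemperman--Scherk bound for pairs with a uniquely representable sum.

When $t=1$, the side condition is removed by means of Kneser's theorem. In
general this is done by the next result.

\begin{theorem}\label{t:all}
Let $A$ and $B$ be finite subsets of an abelian group $G$, and let $t$ be an
integer with $\max\{0,|A|+|B|-|G|\}<t<\min\{|A|,|B|\}$. If \eqref{e:main}
holds, then there are a finite proper subgroup $H<G$, an integer $k\ge0$, and
finite sets $\oA,\oB\seq G/H$ such that
\begin{itemize}
\item[(i)] $\oD:=\oA+_{k+1}\oB$ is aperiodic, and
  $N_j(\oA,\oB)=j(|\oA|+|\oB|-j)$ for $j=k,k+1$;
\item[(ii)] $A$ and $B$ arise from $\pgh^{-1}(\oA)$ and $\pgh^{-1}(\oB)$ by
  adding at most $t-k|H|$ elements and deleting at most $(k+1)|H|-t$ elements,
  in total.
\end{itemize}
Conversely, if {\rm(i)} and {\rm(ii)} hold, then
 $$ N_t(A,B)=t|H||\oD|+\#\{(a,b)\in A\times B\colon\pgh(a+b)\notin\oD\}. $$
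\end{theorem}

The pair in (i) is described by Theorem~\ref{t:main}. By the last formula,
whether a modification as in (ii) satisfies \eqref{e:main} depends only on how
many elements $A$ and $B$ have in each coset. For the excluded values of $t$
there is nothing to classify, as $N_t(A,B)$ is then $0$, $t|G|$, or $|A||B|$.

In the absence of small subgroups the list is short. For groups of prime order
the following is the result of \cite{NOOS}.

\begin{corollary}\label{c:prime}
Let $2\le t<\min\{|A|,|B|\}$, and suppose that every non-zero subgroup of $G$
has more than $|A|+|B|-t$ elements. Then \eqref{e:main} holds if and only if
$A$ and $B$ are arithmetic progressions with a common difference, or
$|A|=t+1$ and $B$ is a translate of $-A$.
\end{corollary}

\section{Proofs}\label{s:proofs}

We treat $A$, $B$, and a third set symmetrically, as is done for $t=1$ in
\cite{BDM}. The induction rests on the Dyson transform and the identity for it
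used by Pollard \cite{P}; this is also the basic tool of \cite{NOOS,G2,GW}.
Improving a pair one element at a time appears in \cite{G2}, and our
coset-by-coset study of the transformed pair was suggested by DeVos's proof of
Kneser's theorem \cite{D}. Until the proof of Theorem~\ref{t:main}, all groups
are finite.

Given a triple $\cT=(A,B,C)$ of subsets of $G$, we regard the three sets as
lying in three disjoint copies of $G$. The elements of the copies are
\emph{points}, and a point is \emph{present} or \emph{absent} according to
whether it belongs to the corresponding set. The \emph{degrees} of $x$ in the
three copies are
 $$ d_1(x):=\nu_{-x}(B,C),\quad d_2(x):=\nu_{-x}(A,C),\quad
    d_3(x):=\nu_{-x}(A,B). $$
Let $T=T(A,B,C)$ count the solutions of $a+b+c=0$ in $A\times B\times C$, and
put
 $$ \delta:=|A|+|B|+|C|-|G|,\quad \Phi(x):=x^2-\delta x+T,\quad
    \Psi:=\Phi(\delta/2). $$
The \emph{roots} of $\cT$ are those of $\Phi$; when real, they are denoted by
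$t_-\le t_+$. Adding a point of degree $d$ adds $d-x$ to $\Phi(x)$ and raises
each degree by at most $1$. Also,
\begin{equation}\label{e:min}
  N_t(A,B)-t(|A|+|B|-t)=\min_{C\seq G}\Phi(t).
\end{equation}
The minimum is attained exactly when $\{d_3<t\}\seq C\seq\{d_3\le t\}$; such
$C$ will be called \emph{optimal}.

We may permute the three sets, translate them by elements with sum zero, or
\emph{flip} two of them, that is, replace them by their complements. Flipping
$B$ and $C$ replaces $d_2,d_3$ by $|A|-d_2,|A|-d_3$, leaves $d_1-\delta/2$
unchanged, and replaces $\Phi(x)$ by $\Phi(|A|-x)$. In particular, $\Psi$ is
invariant, and $\Phi$ is non-negative at $0,|A|,|B|,|C|$. For pairs, it
follows that \eqref{e:main} and \eqref{e:cond} are invariant under
$(A,B,t)\mapsto(A,B^c,|A|-t)$; this too will be called a flip.

A triple is \emph{critical} if $\Psi\le0$ and the four numbers
\begin{equation}\label{e:four}
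  \delta/2,\quad |A|-\delta/2,\quad |B|-\delta/2,\quad |C|-\delta/2
\end{equation}
are positive. Flips permute these numbers. As $0,|A|,|B|,|C|$ cannot lie
strictly between the roots, a triple with real roots is critical if and only if
\begin{equation}\label{e:crit}
  t_+>0\quad\text{and}\quad t_-<\min\{|A|,|B|,|C|\},
\end{equation}
and then $0\le t_-\le t_+\le\min\{|A|,|B|,|C|\}$. Note that $t_-<|C|$ is
equivalent to $t_+>|A|+|B|-|G|$. The sets of a critical triple are non-empty
and proper.

A critical triple is \emph{saturated} if all present points have degree less
than $\delta/2$ and all absent points have degree greater than $\delta/2$. Its
three sets then have the same period, and its image modulo the period is
saturated and aperiodic. A saturated triple with $\Psi=-1/4$ is \emph{tight}.
Its roots are consecutive integers $k,k+1$, and $k\ge0$ is its \emph{level}.
Tight triples are aperiodic, since the order of the period divides $4\Psi$.

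A saturated aperiodic triple is called
\begin{itemize}
\item \emph{singular}, if one of its sets or of their complements is a
  singleton;
\item \emph{cyclic}, if its sets are \emph{arcs}, that is, progressions with a
  common difference generating $G$;
\item \emph{$H$-reducible}, for a non-zero proper subgroup $H$, if each of its
  sets has exactly one partial $H$-coset; and \emph{reducible} if there is
  such an $H$.
\end{itemize}
Singular triples are tight, as $\delta=1$ after a flip. The function $d_3$ is
constant on every coset not of the form $-(X+Y)$ with $X,Y$ partial for $A,B$,
respectively. Hence $H$-reducibility needs checking for two of the sets only,
and the three partial cosets add up to $H$. We shall also use the fact that
the representation function of two arcs changes by at most $1$ at each step,
and takes each value strictly between its minimum and maximum exactly twice.

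\begin{proposition}\label{p:main}
Every saturated aperiodic triple is tight, and is singular, cyclic, or
reducible.
\end{proposition}

The proof is by induction. We order triples lexicographically by
 $$ \bigl(|G|,\ \Psi,\ |A||A^c|+|B||B^c|+|C||C^c|\bigr), $$
which is invariant under the symmetries above. We call $G$ \emph{settled} if
the proposition holds in all groups of order at most $|G|$.

Let $\cT^*=(A^*,B^*,C^*)$ be the inverse image of a tight triple of level $k$
in $G/H$, and write $h=|H|$. Suppose that $\cT$ arises from $\cT^*$ by adding
$p$ points and deleting $q$ points. If $p+q\le h$, we call $\cT^*$ a
\emph{model} of $\cT$. Its period $H$ is necessarily proper.

\begin{lemma}\label{l:model}
If $\cT^*$ is a model of $\cT$, then the points present in $\cT^*$ have degree
at most $kh+p$ in $\cT$, the other points have degree at least $(k+1)h-q$, and
 $$ \Phi(x)\ge(x-kh-p)(x-(k+1)h+q). $$
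Hence real roots of $\cT$ satisfy $kh+p\le t_-\le t_+\le(k+1)h-q$; in
particular, $p+q\le h-(t_+-t_-)$.
\end{lemma}

\begin{proof}
In $\cT^*$ the degrees are at most $kh$ and at least $(k+1)h$, respectively,
which gives the first assertion. Deleting the $q$ points first and then adding
the $p$ points, we get
 $$ T\ge k(k+1)h^2-qkh+p((k+1)h-q)=(kh+p)((k+1)h-q). $$
The two factors on the right add up to $\delta$.
\end{proof}

\begin{lemma}\label{l:gap}
{\rm(a)} A critical triple $\cT$ has a model, provided that
Proposition~\ref{p:main} holds for all triples not later than $\cT$.

{\rm(b)} For any triple in a settled group, $\Phi(d)\ge0$ whenever $d$ is the
degree of a point.
\end{lemma}

\begin{proof}
(a) If $\cT$ is not saturated, delete a point of degree at least $\delta/2$ or
add one of degree at most $\delta/2$. This lowers $\Psi$ by at least $1/4$.
The numbers \eqref{e:four} change by $1/2$ and cannot vanish when $\Psi<0$, so
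the new triple is critical. Repeating, we reach a saturated triple $\cT^*$,
whose image modulo its period $H$ is tight. By Lemma~\ref{l:model}, a triple
differing from $\cT^*$ in exactly $|H|$ points has $\Psi\ge0$. Tracing the
process backwards, we see that all triples after the first differ from $\cT^*$
in fewer than $|H|$ points. Thus $\cT^*$ is a model of $\cT$.

(b) Let, say, $d=d_3(x)$, so that
$\max\{0,|A|+|B|-|G|\}\le d\le\min\{|A|,|B|\}$. If $t_-<d<t_+$, then the
triple is critical by \eqref{e:crit}. It therefore has a model, and
Lemma~\ref{l:model} gives a contradiction.
\end{proof}

A pair $(A,B)$, or a triple $(A,B,C)$, partitions $G$ into four \emph{colours}:
 $$ R:=A\cap(-B),\quad P:=A\stm(-B),\quad S:=(A\cup(-B))^c,\quad
    Q:=(-B)\stm A. $$
Two colours are \emph{consecutive} if they are next to each other in the
cyclic order $R,P,S,Q$. We have $d_3(0)=|R|$, and we put
\begin{equation}\label{e:Delta}
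  \Delta(\cT):=\Phi(d_3(0))=|R||S|+\sum_{c\in C}(d_3(c)-d_3(0)).
\end{equation}
This does not depend on whether $0\in C$, and is non-negative in a settled
group. If $\Delta(\cT)=0$, then the roots of $\cT$ are $|R|$ and $|C|-|S|$.

\begin{lemma}\label{l:coset}
Let $G$ be settled, let $\Delta(\cT)=0$, and let $\cT^*$ be a model of $\cT$
with period $H$. Suppose that either $0\in C^*$ and $R,S\ne\est$, or
$0\notin C^*$ and $P,Q\ne\est$. Let $E$ be the set of elements coloured
differently by $\cT$ and $\cT^*$. Then the two colours of each element of $E$
are consecutive. Moreover, there are a proper subgroup $K\ge H$ and a
$K$-coset containing $E$ such that all other $K$-cosets are monochromatic.
\end{lemma}

\begin{proof}
We use induction on $[G:H]$. Flipping $B$ and $C$ if necessary, assume that
$0\in C^*$. Let $t=d_3(0)$. By Lemma~\ref{l:model} the set $C^*$ is optimal,
so we may replace $C$ by $C^*$ and keep $\Delta=0$. The same lemma now gives
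$t=kh+p$ and $T=(kh+p)((k+1)h-q)$. The model has at most $kh$ elements of
colour $R$. So none of these loses its colour, and every added point creates a
new one of its own. Thus each element of $E$ is due to a single changed point,
which turns its colour from $P$ or $Q$ into $R$ (an addition) or into $S$ (a
deletion).

Call two changed points \emph{linked} if they lie in different copies and
their sum is in $-C^*$. Equality in the estimate of $T$ in
Lemma~\ref{l:model} means that, in $\cT^*$, added points have degree $(k+1)h$,
deleted points have degree $kh$, and two changed points are linked exactly
when one is added and the other is deleted. These conditions depend only on
$H$-cosets.

Choose some elements of $E$ from distinct cosets, make the corresponding
changes in the tight triple in $G/H$, and delete $0$ from its third set. If
there are $\bar p$ additions and $\bar q$ deletions in the first two sets, then
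by the conditions above the result has roots $k-\bar q$ and $k+\bar p$. In it,
the added points have degree $k-\bar q$, while the deleted points, including
$0$ in the third copy, have degree $k+\bar p$.

Let $E$ meet $v$ cosets of $H$. If $v\le1$, take $K=H$; so let $v\ge2$.
Suppose that one of these cosets carries both an addition and a deletion.
Apply the construction to this deletion and to a change from another coset.
The roots are then $k-\bar q$ and $k+2-\bar q$, while the point corresponding
to the unused addition has degree $k+1-\bar q$. This contradicts
Lemma~\ref{l:gap}(b). So on each coset only one of $A$ and $-B$ is changed.
Consequently, $d_3=t$ throughout $H$, and $\cT':=(A,B,C^*\stm H)$ has
$\Delta(\cT')=0$.

Now apply the construction to all $v$ cosets. The resulting triple has
$\Delta=0$, its roots differ by $v$, and it is critical by \eqref{e:crit},
because the colours $R$ and $S$ occur in it. It thus differs in at most
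$|H'/H|-v$ points from a model with period $H'/H$, where $H'>H$. The inverse
image of this model is a model of $\cT'$, since we incur fewer than $vh$
further differences. By the degrees found above, the new model omits $0$ from
its third set and incorporates all $v$ changes in full.

As $|E|\le h$ and $v\ge2$, each of the $v$ cosets has an element outside $E$,
and this element is coloured differently by $\cT'$ and the new model. For the
same reason the colours $P,Q$, which occur in $\cT^*$ since
$|A^*|,|B^*|>kh$, occur in $\cT'$. The induction hypothesis, applied to $\cT'$,
gives $K\ge H'$ and a $K$-coset which meets, and hence contains, all $v$
cosets.
\end{proof}

\begin{lemma}\label{l:reduce}
Suppose that all groups smaller than $G$ are settled. Let $\cT$ be saturated
and aperiodic, and let $H$ be a non-zero proper subgroup such that $C$ has just
one partial $H$-coset. Assume that
\begin{equation}\label{e:sep}
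  X+Y\nsubseteq-C\quad\text{for all partial $H$-cosets $X$ of $A$ and $Y$ of
  $B$}.
\end{equation}
Then $\cT$ is tight, and is singular or reducible. Moreover:
\begin{itemize}
\item[(a)] if $|C|>1$ and $C$ has a single element in its partial coset, then
  $\cT$ is $K$-reducible for some $K\ge H$;
\item[(b)] if $H$ itself is the only partial coset of each of $A,B,C$, then
  there is an integer $m$ such that the triple in $G/H$ formed by the full
  cosets has roots $m-1,m$, and its three zeros have degree $m$. The triple
  $(A\cap H,B\cap H,C\cap H)$ is tight in $H$, and its roots and degrees are
  those of $\cT$ decreased by $m|H|$.
\end{itemize}
\end{lemma}

Note that \eqref{e:sep} always holds for an $H$-reducible triple.

\begin{proof}
Translate so that the partial coset of $C$ is $H$, and write $h=|H|$,
$C_0=C\cap H$, $\gamma=|C_0|$. Let $V\seq G/H$ consist of the partial cosets
of $A$, and put $v=|V|\ge1$. By saturation, the partial cosets of $B$ form
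$-V$. Let $\oT=(\oA,\oB,\oC)$ be the triple of full cosets, with parameters
$\bar\delta$ and $\overline\Phi$. For $X\in V$, let $\cT_X$ be the triple
$(A\cap X,B\cap(-X),C_0)$, translated into $H$, with polynomial $\Phi_X$.

By \eqref{e:sep}, a point of $X$ in the first copy has degree equal to $h$
times the degree of $X$ in $\oT$, plus its degree in $\cT_X$. The same holds
for $-X$ in the second copy. These cosets contain both present and absent
points. Hence they all have the same degree $m$ in $\oT$, and
$\tau:=\delta/2-mh$ is positive and smaller than the size of each set of each
$\cT_X$. The degree $m'$ of the third zero in $\oT$ is at most $m$, as
$C_0\ne\est$. Counting solutions, we obtain
 $$ T=h^2T(\oT)+hm'\gamma
      +\sum_{X\in V}\bigl(T(\cT_X)+hm|A\cap X|+hm|B\cap(-X)|\bigr), $$
which rearranges to
\begin{equation}\label{e:split}
  \Psi=\Lambda+h\bigl((h-\gamma)e_1+(\gamma-\tau)e_2+\tau e_3\bigr),
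\end{equation}
where
\begin{gather*}
  e_1=\overline\Phi(m),\quad e_2=e_1+m'-m,\quad e_3=e_2+2m-\bar\delta-v,\\
  \Lambda=\sum_{X\in V}\lambda_X-\tau(\gamma-\tau),\qquad
  \lambda_X=\Phi_X(\tau)+\tau(\gamma-\tau).
\end{gather*}
Here $e_2$ is the value of $\Phi(m)$ for $(\oA,\oB,\oC\cup\{0\})$, and $e_3$
is that of $\Phi(m+1)$ for $(\oA\cup V,\oB\cup(-V),\oC\cup\{0\})$. So the
integers $e_i$ are non-negative by Lemma~\ref{l:gap}(b). Also
$\lambda_X\ge0$, since $\Phi_X(x)+x(\gamma-x)$ is linear in $x$ and
non-negative at $0$ and $\gamma$.

It follows that $\Phi_X(\tau)\le\Lambda\le0$, and each $\cT_X$ is critical.
Its larger root is at most $\min\{|A\cap X|,|B\cap(-X)|\}$, so its roots
differ by at most $h-\gamma$. Thus $\Lambda\ge-(h-\gamma)^2/4$, and
\eqref{e:split} forces $e_1=0$. Hence also $e_2=0$ and $m'=m$. Furthermore,
since $h\tau\ge1$,
\begin{equation}\label{e:quarter}
  \text{if }\Lambda\ge-\tfrac14,\text{ then }e_3=0,\ \bar\delta=2m-v,
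  \text{ and }\Psi=\Lambda.
\end{equation}

\division{1} Suppose that $v=1$. In $\cT_X$, present points have degree less
than $\tau$ and absent points have degree greater than $\tau$. By
Lemma~\ref{l:model}, $\cT_X$ coincides with its model, and as $C_0$ is
aperiodic, $\cT_X$ is tight. So \eqref{e:quarter} applies. It shows that
$\delta$ exceeds the corresponding parameter of $\cT_X$ by $2mh$. Thus $\delta$
is odd and $\Psi=-1/4$, and all assertions follow, including (b).

\division{2} Suppose that $\gamma=1$ and $v\ge2$. Then $\tau=1/2$, so
\eqref{e:quarter} applies and $\cT$ is tight. We may assume that $|C|>1$.
Split $V$ into non-empty parts $V_1,V_2$. The triple
$\cT':=(\oA\cup V_1,\oB\cup(-V_2),\oC)$ has $\Delta=0$, and the colours $P,Q$
occur in it. It differs in $v$ points from $\oT$, which has roots $m-v,m$, and
also from $(\oA\cup V,\oB\cup(-V),\oC)$, which has roots $m,m+v$. The former
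triple is critical if $m>0$, and the latter if $m=0$.

Take a model of the critical one; by Lemma~\ref{l:model} it is also a model of
$\cT'$. Comparing degrees with roots, we see that it omits the third zero, and
that it omits $V$ and $-V$ from its first two sets if $m>0$, and contains them
if $m=0$. So Lemma~\ref{l:coset} applies to $\cT'$ with $V\seq E$. It yields a
proper subgroup $K\ge H$ for which each of $A,B$ has one partial coset.

\division{3} Suppose that $\gamma\ge2$. The hypotheses persist when $H$ is
replaced by the subgroup generated by $C_0-C_0$, so we may assume that this
subgroup is $H$. It suffices to show that
$-\Phi_X(\tau)<\tau(\gamma-\tau)/2$ for each $X$, since then $\Lambda\le0$
gives $v=1$.

Let $\Phi_X(\tau)<0$, and take a model of $\cT_X$, with period of order $h'$,
level $k$, third set $C^*$, and $q$ deleted points. Then
 $$ -\Phi_X(\tau)\le(\tau-kh')\bigl((k+1)h'-q-\tau\bigr), $$
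with both factors positive, and $\gamma\ge|C^*|-q\ge(k+1)h'-q$. If $k\ge1$,
the first factor is less than $\tau/2$ and the second is at most
$\gamma-\tau$. If $k=0$, note that the points of $C_0$ have degree less than
$\tau$ in $\cT_X$, so $C_0\seq C^*$. As $C_0-C_0$ generates $H$, this gives
$|C^*|\ge2h'$, and the second factor is less than $(\gamma-\tau)/2$.
\end{proof}

\begin{lemma}\label{l:pass}
Suppose that all groups smaller than $G$ are settled. Let $(A,B,C)$ be a tight
triple of level $k$ which is singular, cyclic, or reducible, and let
$a\notin A$ have $d_1(a)=k+1$. Then in $(A\cup\{a\},B,C)$ some absent point has
degree $k+1$, and some point of the third copy has degree $k+1$.
\end{lemma}

\begin{proof}
We use induction on $|G|$. If $|B|=k+1$, any $c\notin C$ will do for both
assertions. If $|C|=k+1$, then all $b\notin B$ have degree $k+1$, while all
$c\in C$ have degree $k$ and gain one when $a$ is added. So let
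$|B|,|C|\ge k+2$. Since $|A^c|=|B|+|C|-\delta$, and similarly for the other
sets, all three complements have at least two elements.

In the singular case we therefore have $A=\{a'\}$ and $k=0$, and we take $c$
with $-c\in(a'+B)\stm(a+B)$. In the cyclic case $d_1$ takes the value $k+1$
exactly twice, namely next to the two ends of $A$. So we may assume that
$A=[1,\alpha]$, $B=[1,\beta]$, and $a=0$. As $\beta<\alpha+\beta-k\le|G|$, the
absent point $c=k-\alpha-\beta$ has degree $k+1$ both before and after $a$ is
added.

In the reducible case, let $(A_0,B_0,C_0)$ be the tight triple in $H$ from
Lemma~\ref{l:reduce}(b), of level $k_0\equiv k\pmod{|H|}$. If $a\in H$, apply
the induction hypothesis to it. Otherwise
 $$ k_0+1\equiv\eps_1|B_0|+\eps_2|C_0|\pmod{|H|}, $$
where $\eps_1,\eps_2\in\{0,1\}$ indicate whether $-a\in C$ and whether
$-a\in B$. Since
$\max\{0,|B_0|+|C_0|-|H|\}<k_0+1\le\min\{|B_0|,|C_0|\}<|H|$, exactly one of
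$\eps_1,\eps_2$ is non-zero. If $\eps_1=1$, then $|B_0|=k_0+1$, and any
$c\in H\stm C_0$ will do. If $\eps_2=1$, then $|C_0|=k_0+1$, and we take any
$b\in H\stm B_0$ and any $c\in C_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Let $\cT=(A,B,C)$ be an earliest counterexample, and put $\theta=\delta/2$.
Then $\cT$ is not singular, and no subgroup satisfies the hypotheses of
Lemma~\ref{l:reduce}; in particular, $\cT$ is not reducible. We say that two
sets \emph{cross} if they meet, neither contains the other, and they do not
cover $G$.

\division{1} Suppose that some translate $B+e$ crosses $A$ and has
$|A\cap(B+e)|\ne\theta$. Translating, and flipping $B$ and $C$ if necessary,
we assume that $e=0$ and $|A\cap B|>\theta$. Put
 $$ U=A\cup B,\quad I=A\cap B,\quad A'=A\stm B,\quad B'=B\stm A,\quad
    W=A'\cup B'. $$
Pollard's identity $\nu_x(A,B)=\nu_x(U,I)+\nu_x(A',B')$ gives
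\begin{equation}\label{e:dyson}
  T(A,B,C)=T(U,I,C)+T(A',B',C).
\end{equation}
Hence $(U,I,C)$ is critical and earlier than $\cT$. Let $(U^*,I^*,C^*)$ be a
model of it, with $H,h,k,p,q$ as in Lemma~\ref{l:model}, and put
$\sigma=(h-p-q)/2\ge0$. Then $kh+p=\theta-\sigma$ and
$(k+1)h-q=\theta+\sigma$, whence
\begin{equation}\label{e:cut}
  T(A',B',C)\le\sigma^2+\Psi\le\sigma^2.
\end{equation}

Call $y,y'\in G$ \emph{neighbours} if $y+y'\in-C$, and let $\deg_X(y)$ be the
number of neighbours of $y$ in $X$. By saturation, $\deg_B<\theta$ on $A$ and
$\deg_B>\theta$ off $A$, and likewise with $A$ and $B$ interchanged. Therefore,
in the triple $(U,I,C)$,
\begin{equation}\label{e:half}
  d_1<\theta\ \text{on}\ U,\qquad d_2>\theta\ \text{off}\ I,\qquad
  d_3<\theta\ \text{on}\ C.
\end{equation}
Lemma~\ref{l:model} now gives $U\seq U^*$, $I^*\seq I$, and $C\seq C^*$. Put
$W^*=U^*\stm I^*$. On this set $\deg_I\le\theta-\sigma$ and
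$\deg_U\ge\theta+\sigma$. As $\deg_{B'}=\deg_B-\deg_I=\deg_U-\deg_A$, we obtain
\begin{equation}\label{e:nbrs}
  \deg_{B'}>\sigma\ \text{on}\ W^*\stm A',\quad\text{and similarly}\quad
  \deg_{A'}>\sigma\ \text{on}\ W^*\stm B'.
\end{equation}

\division{1.1} Suppose that $H\ne\{0\}$. Write $z=|C^*\stm C|\ge1$ and
$\eps=|W^*\stm W|$, so that $2\sigma=h-z-\eps$. Join two $H$-cosets
$X,Y\seq W^*$, possibly equal, if $X+Y\seq-C^*$. By \eqref{e:nbrs}, every
coset is joined to some coset. For joined $X,Y$ put $z_{XY}=|(-X-Y)\stm C|$
and $\eps_X=|X\stm W|$. Each element of $Y$ is a neighbour of all but $z_{XY}$
elements of $X$.

We first observe that
\begin{equation}\label{e:zero}
  \text{if $\sigma=0$ and $\eps_X=\eps$, then $C^*\stm C\seq-(X+X)$.}
\end{equation}
Indeed, by Lemma~\ref{l:model}, adding $c\in C^*\stm C$ to $(U,I,C)$ makes
$\Phi(\theta)$ non-negative, so $c$ has degree at least $\theta$ in $(U,I,C)$.
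If $c\notin-(X+X)$, this degree is constant on $c+H$, which thus misses $C$ by
\eqref{e:half}. As $z\le h$, the set $C$ would be periodic.

We claim that if $|B'\cap X|\le\sigma$, then the whole connected component of
$X$ lies in $A'$. For $Y$ joined to $X$, each element of $Y$ has at least
$h-z_{XY}-\eps_X-\sigma\ge\sigma$ neighbours in $A'$. If $Y\ne X$, this number
is positive, by \eqref{e:zero}. So $|B'\cap Y|\le\sigma$ by \eqref{e:cut}, and
this bound spreads through the component. If $\sigma=0$, the component misses
$B'$. If $\sigma>0$, each of its elements has at least $\sigma$ neighbours in
$A'$, so it contains at most $\sigma$ elements of $B'$. In both cases
\eqref{e:nbrs} proves the claim. The same holds with $A'$ and $B'$
interchanged.

Now let $X$ and $Y$ be partial for $A$ and $B$, with $X+Y\seq-C^*$. They lie
in $W^*$, and by the claim each contains more than $\sigma$ elements of $A'$
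and of $B'$. One of these two sets, say $A'$, has at least
$\sigma+(z+\eps-\eps_X)/2$ elements in $X$. If $z_{XY}\le z/2$, then each
element of $B'\cap Y$ has at least $\sigma$ neighbours in $A'$, and at least
one by \eqref{e:zero}; this contradicts \eqref{e:cut}. So $-(X+Y)$ contains
more than half of $C^*\stm C$, which is possible for one coset only. Every
partial coset of $C$ is of this form. Thus $H$ satisfies the hypotheses of
Lemma~\ref{l:reduce}, a contradiction.

\division{1.2} Suppose that $H=\{0\}$ and $p+q=1$. Then $\sigma=0$, and both
$\cT$ and $(U,I,C)$ have $\Psi=0$. The flipped triple $(U^c,I,C^c)$ arises by
adding one point to a tight triple, which is earlier than $\cT$. As $\Psi=0$,
the degree of this point is the larger root of the tight triple, and equals
$\delta/2$ for $(U^c,I,C^c)$. By Lemma~\ref{l:pass}, some absent point has this
degree too. This contradicts \eqref{e:half}.

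\division{1.3} In the remaining case $(U,I,C)$ is tight. Then $\delta=2k+1$,
so $\Psi\le-1/4$. By \eqref{e:cut}, $\cT$ is tight, and no element of $A'$ has
a neighbour in $B'$.

If $k=0$, then $A+B=-C^c$ is aperiodic and has $|A|+|B|-1$ elements, so $\cT$
is singular or cyclic by Corollary~\ref{c:kemp}. The case $|C|=k+1$ reduces to
this one by flipping $A$ and $B$. So let $k\ge1$ and $|C|\ge k+2$. As
$|U|>|I|\ge k+1$, the triple $(U,I,C)$ is not singular; hence it is cyclic or
reducible.

Suppose that it is cyclic, say $U=[0,u]$ and $I=[l,l']$. Then
 $$ \nu_{l-1}(U,I)=\max\{0,2k+1-|C|\}\le k-1, $$
so both $l-1$ and $l$ lie in $-C$. Successive terms of $0,l-1,1,l-2,\dots$ are
therefore neighbours, and $[0,l-1]$ lies in one of $A',B'$. By symmetry, so
does $[l'+1,u]$. Thus $A$ and $B$ are arcs, and $\cT$ is cyclic, a
contradiction.

Suppose that $(U,I,C)$ is $K$-reducible, with partial cosets $X_U,X_I,Z$. As
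\eqref{e:sep} must fail, there are partial $K$-cosets $X$ of $A$ and $Y$ of $B$
with $X+Y\seq-C$. Assume first that neither of them meets both $A'$ and $B'$.
On each of them $A,B$ then coincide with $U,I$ in some order, so
$X,Y\in\{X_U,X_I\}$, and $X=Y$ is possible only if $X_U=X_I$. This gives
$X+Y=-Z$, which is absurd.

So one of the two cosets, say $X$, meets both $A'$ and $B'$. Then no coset
$Y'$ with $X+Y'\seq-C$ meets $W$. In particular $Y=X_U=X_I$ and
$U\cap Y=I\cap Y$, and hence $X\seq W$. For $y\in X$ we have
$\deg_I(y)<\theta<\deg_U(y)$, so $y$ has neighbours in $W$. They all lie in the
coset $-X-Z$, which is therefore contained in $W$. With $\gamma=|C\cap Z|$,
it follows that
 $$ 0<\theta-\deg_I(y)<\gamma,\qquad \deg_I(y)\equiv|I\cap Y|\pmod{|K|}. $$
But Lemma~\ref{l:reduce}(b) gives
$\theta\equiv|I\cap Y|+(\gamma+|K|)/2\pmod{|K|}$, and
$\gamma<(\gamma+|K|)/2<|K|$. This is a contradiction.

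\division{2} Suppose that $|A\cap(B+e)|=\theta$ whenever $B+e$ crosses $A$.
This property survives flips, so we may assume that $|B|\le\min\{|A|,|A^c|\}$.
A translate of $B$ not crossing $A$ then lies in $A$ or in $A^c$. Some
translate does cross $A$, as otherwise $B-B\seq\pi(A)$ and $\cT$ is singular.

Apply \eqref{e:dyson} to any crossing translate $B+e$. As $|I|=\theta$, the
transformed triple has $\Phi(\theta)\ge0$. Hence $\Psi=0$, and the last term
in \eqref{e:dyson} vanishes. Thus $T=\theta^2>0$, and every solution
$a+b+c=0$ has $a\in B+e$ or $b+e\in A$. This is also true when $B+e\seq A$,
and so for all $e\in A-B$. Consequently,
 $$ A-B+b=A\cup(-c-B),\qquad |A-B|=|A|+|B|-d_3(c)<|G|. $$
Let $K=\pi(A-B)$. By Theorem~\ref{t:kneser}, the sets $A$ and $-c-B$ together
miss exactly $|K|-d_3(c)$ elements of the $K$-cosets that they meet. Both meet
$a+K$, and they cover it with an overlap of at most $d_3(c)$, so all the
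missing elements are in this coset. As $\cT$ is not reducible, $K=\{0\}$ and
$d_3(c)=1$.

In particular $\theta\ge2$, so no element of $A-B$ is represented just once.
By Corollary~\ref{c:kemp}, applied to $(A,-B)$, the set $A^c$ is a translate of
$B$. Hence $|C|=2\theta$, and $\theta^2=T\le|C|$ shows that $\theta=2$ and
$d_3=1$ throughout $C$. The same argument for $(A^c,B,C^c)$ shows that $A$ is
a translate of $B$, that $|B|-\theta=2$, and that $d_3=3$ off $C$. Thus
$\nu_x(B,B)$ is odd for all eight elements of $G$. But it can be odd only for
$x=2b$ with $b\in B$, and $|B|=4$. This contradiction completes the proof.
\end{proof}

All finite abelian groups are now settled. The next lemma will identify the
frames. Given $A,B,C\seq G\stm\{0\}$ and a colour $\kappa$, add $0$ to neither,
one, or both of $A,B$ so as to give it the colour $\kappa$, and let
$\Delta_\kappa\ge0$ be the resulting value of $\Delta$.

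\begin{lemma}\label{l:frame}
Suppose that $\Delta_Q=\Delta_R=0$, and that $P$, $S$, and at least one of
$Q,R$ occur on $G\stm\{0\}$. Suppose also that no non-zero proper subgroup has
all of its non-zero cosets monochromatic. Then $G$ has a generator $g$ such
that $g,2g,\dots,(|G|-1)g$ are coloured in blocks, in the order $R,P,S,Q$. If
all four blocks are non-empty, then $\Delta_P,\Delta_S>0$.
\end{lemma}

\begin{proof}
Add $0$ to $B$ and $C$, keeping their names, and put $\cT_1=(A,B,C)$ and
$\cT_2=(A\cup\{0\},B,C\stm\{0\})$. Let $t=d_3(0)$ and $s=d_1(0)$ in $\cT_1$.
The equalities $\Delta_Q=\Delta_R=0$ say that $\cT_1$ has roots $t,s$. Then
$\cT_2$ has roots $t+1,s-1$. Flipping the first and third sets of $\cT_2$
produces a triple of the same kind as $\cT_1$, with $Q,R$ interchanged, $P,S$
interchanged, and $s-t$ replaced by $2-(s-t)$.

Suppose that $s>t$. Then $\cT_1$ is critical, and by Lemma~\ref{l:model} a
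model of it is also a model of $(A\cup\{0\},B,C)$, with $0\notin A^*$ and
$0\in C^*$. Lemma~\ref{l:coset} applies to the latter triple, with $0\in E$. By
our assumption on subgroups, the model is aperiodic. So $\cT_1$ is tight and
$s=t+1$. By the symmetry just noted, we conclude that in every case $s=t+1$,
and $\cT_1,\cT_2$ are both tight of level $t$. We may also assume that $Q$
occurs on $G\stm\{0\}$. Then $|B|\ge t+2$ and $|C|=s+|S|\ge t+2$.

If $\cT_1$ is singular then, as in Lemma~\ref{l:pass}, $A=\{g\}$ and $t=0$.
Now $-C=(B+g)^c$, so $d_1(0)=1$ gives $B\stm(B+g)=\{0\}$. Thus $B$ consists of
a progression $0,g,2g,\dots$ and of cosets of $\langle g\rangle$. Hence $g$
generates $G$, and the blocks are $P,S,Q$.

If $\cT_1$ is cyclic then, as in Lemma~\ref{l:pass}, zero is next to an end of
$A$. So $A=\{g,\dots,|A|g\}$, and $-B$ is an arc containing $0$ whose
complement meets both $A$ and $A^c$. This gives the blocks. If all four are
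non-empty, then $t\ge1$ and $0$ is not an end of $B$. The minimum of $d_2$ is
$\max\{0,2t+1-|B|\}<t$, so $d_2=t$ only at the ends of $B$. Deleting $0$ from
$B$ in $\cT_1$ and in $\cT_2$, we find that $\Delta_S=\Delta_P=t-d_2(0)>0$.

It remains to exclude the case where $\cT_1$ is $K$-reducible, with partial
cosets $X,Y,Z$. By assumption, these are not all equal to $K$, so $X\ne K$ or
$Z\ne K$. Accordingly, $d_1=t+1$ or $d_3=t$ throughout $K$. For a non-zero
$y\in K\cap(-B)$, passing to $\cT_2$ would lower $d_1(y)$ and raise $d_3(y)$,
which is incompatible with $\cT_2$ being tight. Hence $B\cap K=\{0\}$, so that
$Y=K$ and $Z=-X\ne K$.

In $\cT_1$, the degrees $d_1$ on $X$ and $d_3$ on $Z$ now vary by at most $1$,
so absent points there have degree $t+1$ and present points have degree $t$.
The same comparison with $\cT_2$ shows that neither $X$ nor $-X$ lies in $B$.
The first and third sets of $\cT_2$ have the partial cosets $K,X$ and $K,-X$.
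So Lemma~\ref{l:reduce}(a) applies to $\cT_2$, with $B$ in the role of $C$,
and $\cT_2$ is $K'$-reducible for some $K'\ge K$. Its partial $K'$-cosets all
contain $0$, contrary to our assumption on subgroups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}: sufficiency]
Here $G$ may be infinite. For type (I) we have $N_t(A,B)=|A||B|$, and for type
(III) either $t=0$ or $N_t(A,B)=t|G|$; in both cases \eqref{e:main} and
\eqref{e:cond} hold. For type (IV), either $A+B=G\stm\{g\}$ and $t=1$, or $g$
has $t+1$ representations and no other element has more than $t$. Again both
conditions hold.

For type (II) we may assume that $t>0$ and that the difference generates
$G/H$. Flipping both sets if necessary, we also assume that $|A|+|B|\le|G|$.
Write $h=|H|$ and, say, $|A|=ah+\alpha$ and $|B|=bh$, where $0\le\alpha<h$.
On $a+b$ successive cosets the number of representations is
 $$ \min\{ih+\alpha,\ (a+b-i)h,\ |A|,\ |B|\},\qquad 0\le i<a+b, $$
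and elsewhere it is zero. Hence $t\le\min\{|A|,|B|\}$, and $t$ is congruent to
$0$ or $\alpha$ modulo $h$. In either case summation gives
$N_t(A,B)=(a+b)ht-t(t-\alpha)=t(|A|+|B|-t)$.

Now assume (i)--(iii). On $H$ we have $\nu_x(A,B)=m|H|+\nu_x(A_0,B_0)$, and on
every other coset $\nu_x(A,B)$ is constant. So \eqref{e:cond} passes from
$(A_0,B_0)$ to $(A,B)$. If $m=0$, then $|\oA+\oB|\le|\oA|+|\oB|-1$ for each
kind of frame, whence
 $$ N_t(A,B)\le N_t(A_0,B_0)+t|H|(|\oA|+|\oB|-2)\le t(|A|+|B|-t). $$
If $G$ is finite and the frame is (F1), (F3), or (F2) with $d$ a generator,
then some colour does not occur outside $H$. Flips preserve these frames and
condition (iii), so we may take this colour to be $R$, and then $m=0$. For
(F2) with any $d$ of finite order, we argue in the subgroup
$\pgh^{-1}(\langle d\rangle)$.

There remain the frame $\oA=-\oB$ and the frame (F2) with the minus sign. Let,
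say, $-\oB\seq\oA$. Inequality \eqref{e:main} is equivalent to
 $$ \sum_x\max\{0,\nu_x(A,B)-t\}\ge(|A|-t)(|B|-t). $$
The subgroup $H$ contributes at least $(|A_0|-t_0)(|B|-t)$ to the sum. There
are also $|\oA|-|\oB|$ other cosets on which $\nu_x(A,B)=|B|$, and these supply
the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}: necessity and equality]
By the Appendix we may assume that $G$ is finite. We use induction on $|G|$,
and prove in addition that
\begin{equation}\label{e:extra}
  \begin{gathered}
  \text{if $(A,B)$ attains $t$, then type (IV) is not needed,}\\
  \text{and in (iii) the pair $(A_0,B_0)$ attains $t_0$.}
  \end{gathered}
\end{equation}

\division{1} Suppose that $t$ is a root of a tight triple $\cT=(A,B,C)$. Then
$C$ is optimal, and \eqref{e:main} is an equality. If $\cT$ is cyclic, the pair
is of type (II). If one of $A,B,A^c,B^c$ is a singleton, then both roots are
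attained, and the pair is of type (I) or (III). If $C$ or $C^c$ is a singleton,
then after a flip $g-B=A^c$ for some $g$, and $t\in\{0,1\}$; so the pair is of
type (III) or (IV). If here $t=1=\nu_x(A,B)$, then $|A\stm(A+x-g)|=1$. Thus $A$
consists of a progression with difference $x-g$ and of cosets of
$\langle x-g\rangle$, and $\cT$ is cyclic or reducible.

If $\cT$ is $K$-reducible, take $K$ maximal, and translate so that the partial
cosets are equal to $K$. By Lemma~\ref{l:reduce}(b), conditions (i) and (iii)
hold with $K$ as the subgroup, and the triple of full cosets has
$\Delta_\kappa=0$ for all four colours. If $(A_0,B_0)$ does not attain $t_0$,
then
 $$ \max\{0,|A_0|+|B_0|-|K|\}<t_0<\min\{|A_0|,|B_0|\}. $$
For $x\notin K$ the number $\nu_x(A,B)$ is congruent modulo $|K|$ to one of
$0,|A_0|,|B_0|,|A_0|+|B_0|$, so $t$ is not attained either. This gives
\eqref{e:extra}. We return to (ii) in part~3.

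\division{2} Suppose that there is no such tight triple. We first show that
$t$ is attained. If not, the optimal set $C=-(A+_tB)^c$ is aperiodic. Then
$d_3$ takes values on both sides of $t$, and $(A,B,C)$ is critical by
\eqref{e:min} and \eqref{e:crit}. By Lemma~\ref{l:model}, a model of it has
$C^*=C$. So the model is tight, and differs from $(A,B,C)$ in exactly one
point. Up to symmetry this point is added to $A^*$, and then
$t_-=t_+=t=k+1$. Lemma~\ref{l:pass} shows that $t$ is attained after all.

Translate so that $\nu_0(A,B)=t$. By Lemma~\ref{l:gap}(b), \eqref{e:main} is an
equality. If a colour is missing, the pair is of type (I) or (III), so assume
that all four occur. Choose an optimal $C$ with $\delta$ odd, which is
possible as $0$ may be included or not. The triple is critical, with
$\Delta=0$ and $\Psi<0$. It has a model with $p+q<|H|$, and $H\ne\{0\}$ since
the triple is not tight. Let $E$ be as in Lemma~\ref{l:coset}.

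If $E=\est$, then $A$ and $B$ are unions of $H$-cosets. Their images in $G/H$
attain $t/|H|$ and satisfy \eqref{e:main} for this value. By \eqref{e:extra},
the description given by the induction hypothesis lifts to $G$.

If $E\ne\est$, then, as $|E|<|H|$, Lemma~\ref{l:coset} gives a non-zero proper
subgroup $K$ with just one coset that is not monochromatic, and this coset
contains two consecutive colours. Take $K$ maximal with this property.
Replacing $(A,B)$ by $(A-y,B+y)$, we make $K$ itself the exceptional coset.
Now take $C=\{d_3\le t\}$, which is a union of $K$-cosets outside $K$. Let
$n_\kappa$ be the number of elements of colour $\kappa$ in $K$, and define
$\Delta_\kappa$ in $G/K$ from the images of $A\stm K,B\stm K,C\stm K$. For
$c=0$ and for $c\notin K$, the degree $d_3(c)$ is the sum of the degrees of the
image of $c$ in the four quotient triples, weighted by $n_\kappa$. Expanding
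$|R||S|$ in \eqref{e:Delta}, we therefore get
 $$ 0=\Delta(A,B,C)=\Delta(A_0,B_0,C\cap K)
      +|K|\sum_\kappa n_\kappa\Delta_\kappa, $$
where the first term on the right is computed in $K$. All terms are
non-negative, so all vanish. Thus (i), (iii), and \eqref{e:extra} hold, and
$\Delta_\kappa=0$ for every colour occurring in $K$.

\division{3} In the cases left open in parts 1 and 2, the colours with
$\Delta_\kappa=0$ include two consecutive ones, all those occurring in $K$, and
all those not occurring outside $K$. By flips and an interchange of $A$ and
$B$, any two consecutive colours can be turned into $Q$ and $R$. By the
maximality of $K$, the assumption on subgroups in Lemma~\ref{l:frame} holds in
$G/K$.

If at most two colours occur outside $K$, we have a frame (F1) or (F3). If
three occur, apply Lemma~\ref{l:frame} to the fourth colour and a consecutive
one with $\Delta_\kappa=0$; this gives a frame (F2). If all four occur, the
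lemma shows that they form four blocks, and that $K$ carries only the two
colours next to it. This cannot happen in part~1, where all $\Delta_\kappa$
vanish, and in part~2 it makes the pair of type (II).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Let $G$ be finite (see the Appendix otherwise), assume \eqref{e:main}, and
take an optimal $C$. Then $t_-\le t\le t_+$, and the triple is critical by
\eqref{e:crit}. Let $(\oA,\oB,\oC)$ be the tight triple in $G/H$ underlying a
model. The set $\oC=-\oD^c$ is aperiodic and is optimal for both $k$ and
$k+1$, which gives (i), while (ii) follows from Lemma~\ref{l:model}.
Conversely, in any group (ii) implies that $\nu_x(A,B)\ge t$ when
$\pgh(x)\in\oD$, and $\nu_x(A,B)\le t$ otherwise. The formula follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:prime}]
If \eqref{e:main} holds, then $0<|A+_tB|\le|A|+|B|-t$, so $A+_tB$ is aperiodic
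and Theorem~\ref{t:main} applies. Neither set contains a coset of a non-zero
subgroup. Hence each step of the recursion merely moves both sets into a
subgroup, keeping $t$, and we end with a $t$-elementary pair. The hypotheses
leave only type (II) with $H=\{0\}$ and the second kind of type (IV).
Conversely, the pairs listed are of these types.
\end{proof}

\section*{Appendix: Reduction to finite groups}

Let $G$ be infinite, and suppose that $(A,B)$ satisfies \eqref{e:main} and
either \eqref{e:cond} or the hypotheses of Theorem~\ref{t:all}. If $t=0$, the
pair is of type (III). Otherwise $A$ and $B$ are non-empty, and we assume that
$0\in A\cap B$. Let $Y=A\cup B$ generate $G_1=\Z^r\oplus F$, with $F$ finite.
For a large prime $\ell>|A|+|B|+2$ there is a homomorphism
 $$ \psi\colon G_1\to G':=(\Z/\ell\Z)\oplus F $$
which is the identity on $F$, is onto if $r\ge1$, and is injective on the sum
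of $F$ and ten copies of $Y-Y$. It preserves numbers of representations. A
subgroup of $G'$ of order less than $\ell$ lies in $F$, and
$|A+_tB|<\ell$. Hence \eqref{e:main}, equality in it, and \eqref{e:cond} are
unaffected by $\psi$.

Consider Theorem~\ref{t:main}. If $r=0$, then either $A=B=\{0\}$ and the pair
is of type (I), or we take $H=G_1$ and the frame $(\{0\},\{0\})$. If $r\ge1$,
apply the finite case to $\psi(A),\psi(B)$. These sets do not both lie in
cosets of a proper subgroup. So the subgroup $H$ in (II) or in (i)--(iii) has a
coset inside one of them, and therefore $H\le F$. The alternatives in which a
whole group is covered are excluded by the size of $\ell$. In (i)--(iii), our
proof always makes $A_0$ or $B_0$ non-empty, and the sum of the two
distinguished cosets meets $\psi(A+B)$ as $t\ge1$. So both of these cosets meet
$\psi(Y+Y-Y)$. The description thus consists of relations
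$x_1+x_2\equiv x_3+x_4\pmod H$ between elements of $\psi(Y+Y-Y)+F$, together
with conditions inside single $H$-cosets. By the choice of $\psi$, it pulls
back to $G$.

For Theorem~\ref{t:all}, take the model in $G'$ used in the proof. We have
$|H|\le|A|+|B|$, since $|A^*|,|B^*|\ge|H|\ge q$; thus $H\le F$. The points of
$A^*$ and $B^*$ have degree at most $t<\min\{|A|,|B|\}$, while $-C$ contains
the complement of $\psi(A+B)$. Hence $A^*,B^*\seq\psi(Y+Y-Y)$, and these sets
pull back to $G$ together with properties (i) and (ii).

\end{document}
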